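\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[square]{natbib}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\allowdisplaybreaks

\title{Exponential decay of scattering coefficients\\ for general wavelet frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The scattering transform of \citet{mallat} describes a signal by alternating wavelet convolutions and moduli, and by averaging the resulting functions. It has infinitely many layers, of which only a few are ever computed. One therefore needs to know how much energy is left at depth $n$, and which frequencies of the signal it comes from.

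In dimension one, \citet{wald16} showed that the $n$-th layer almost ignores a band of frequencies whose width is exponential in $n$. Her wavelets had to favour positive frequencies, and to vanish at frequency zero to an order larger than one. She asked whether the second condition is needed, and expected an extension to higher dimensions. To our knowledge, exponential bounds in dimension $d\geq2$ have since been obtained only for band-limited directional wavelets \citep{fg}. For Parseval families of compactly supported or isotropic wavelets, the best known rate is polynomial \citep{getter}.

We prove exponential decay in every dimension, for every family of integrable wavelets that satisfies the Littlewood-Paley condition (Theorem~\ref{thm:main}). No analyticity, band-limitation, smoothness or additional vanishing moment is assumed. This has three consequences.
\begin{itemize}
\item The energy of the $n$-th layer decays exponentially on every Sobolev space of positive order. For the usual Parseval wavelets, we show that no faster rate is possible.
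\item It answers the question on the behaviour at zero. Exponential decay needs no condition there. Waldspurger's exact inequality holds as soon as the wavelets vanish to order one, and can fail if they vanish too slowly.
\item Combined with a probabilistic argument, the proof shows that expected scattering coefficients carry all the energy of any stationary process generated by independent variables. This proves Mallat's conjecture that the scattering transform of a Gaussian process with integrable covariance is mean-square consistent.
\end{itemize}

Section~\ref{s:def} defines the transform and reviews earlier results. Section~\ref{s:thm} states the theorem and discusses its sharpness. Section~\ref{s:principle} derives it from four lemmas. Section~\ref{s:stat} treats stationary processes, and Section~\ref{s:lemmas} contains the remaining proofs.

\section{The scattering transform}\label{s:def}

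We use the convention $\hat f(\omega)=\int f(x)e^{-2\pi i\omega\cdot x}dx$, and write $\|\cdot\|$ for the $L^2$ norm. Let $\psi^1,\dots,\psi^{\ell_0}\in L^1(\R^d)$ be real or complex wavelets, with $\int\psi^\ell=0$. They may, for instance, be rotations of a single one. For $\lambda=(j,\ell)$ with $j\in\Z$, we set
\[
\psi_\lambda(x)=2^{-jd}\psi^\ell(2^{-j}x),\qquad
m_\lambda(\omega)=\tfrac12\left(|\hat\psi_\lambda(\omega)|^2+|\hat\psi_\lambda(-\omega)|^2\right).
\]
For $J\in\Z\cup\{+\infty\}$, let $\Lambda_J=\{(j,\ell):j\leq J\}$ and $\sigma_J=\sum_{\lambda\in\Lambda_J}m_\lambda$. The \emph{Littlewood-Paley condition} is
\begin{equation}\label{eq:lp}
\forall\omega\neq0\qquad 0<\sigma_\infty(\omega)\leq1.
\end{equation}
The family is \emph{Parseval} if $\sigma_\infty(\omega)=1$ for all $\omega\neq0$.

\subsection{Definition}

Let $\cP_J$ be the set of finite sequences, or \emph{paths}, of elements of $\Lambda_J$, and let $|p|$ be the length of a path $p$. For a real $f\in L^2(\R^d)$, we define
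\[
U[\emptyset]f=f,\qquad U[p,\lambda]f=|U[p]f\star\psi_\lambda|.
\]
When $J$ is finite, the scattering coefficients are the averages $S_J[p]f=U[p]f\star\phi_J$, where $\phi_J\in L^1$ satisfies $\hat\phi_J(0)=1$ and $|\hat\phi_J|^2\leq1-\sigma_J$. The energy that reaches depth $n$ and the energy absorbed before it do not depend on $\phi_J$. They are
\[
W_n(f)=\sum_{p\in\cP_J,\,|p|=n}\|U[p]f\|^2,\qquad A_n(f)=\|f\|^2-W_n(f).
\]
From now on, sums over paths run over $\cP_J$. The definitions give
\begin{equation}\label{eq:semigroup}
A_1(f)=\int(1-\sigma_J)|\hat f|^2\geq0,\qquad
A_{n+k}(f)=A_n(f)+\sum_{|p|=n}A_k(U[p]f).
\end{equation}

\subsection{Known results on energy propagation}

\citet{mallat} proved that $W_n(f)\to0$ under an admissibility condition on the wavelets. The exponential bound of \citet{wald16} holds for $d=1$, and its analyticity assumption was removed, still for $d=1$, in \citep{wald17}. \citet{wgb} gave explicit exponential rates for band-limited analytic wavelets on the line, and polynomial rates for general analytic filters. \citet{cl} proved exponential decay for time-frequency filter banks, a class that excludes wavelets.

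\citet{fg} obtained explicit exponential rates on Sobolev spaces, in any dimension, for band-limited wavelets with an analyticity condition. They also showed that the decay can be arbitrarily slow on $L^2$. Finally, \citet{getter} proved that $W_n(f)=O(n^{-2\min(\alpha,1)/d})$ for $f\in H^\alpha$, for every Parseval filter bank whose low-pass filter is nonzero at the origin. He also constructed such a bank for which the decay is not exponential.

The usual explanation of exponential decay is demodulation: the modulus recentres the spectrum of $f\star\psi_\lambda$ at zero. An isotropic wavelet has no central frequency to remove, so we rely on another mechanism. The spectrum of a nonnegative function cannot be confined to a few octaves; positivity is also the starting point of \citep{getter}. The wavelets separate distant octaves, so the functions $U[p]f\star\psi_\lambda$ cannot all have the same spectral profile. This makes a Cauchy-Schwarz inequality strict, by a fixed factor, at every layer.

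\section{Theorem statement}\label{s:thm}

For $\rho>0$, let $\chi_\rho$ be the Gaussian such that $\hat\chi_\rho(\omega)=\exp(-|\omega|^2/\rho^2)$.

\begin{thm}\label{thm:main}
Let $d\geq1$ and $J\in\Z$, and assume that the wavelets satisfy~\eqref{eq:lp}.
\begin{enumerate}
\item There exist $C>0$ and $a>1$ such that, for all $n\geq1$ and $f\in L^2(\R^d,\R)$,
\begin{equation}\label{eq:main}
W_n(f)\leq\|f\|^2-(1-Ca^{-n})\,\|f\star\chi_{a^n}\|^2.
\end{equation}
\item If moreover $\hat\psi^\ell(\omega)=O(|\omega|^\gamma)$ at zero, for some $\gamma\in(0,1]$ and all $\ell$, there exist $r>0$ and $a>1$ such that, for all $n\geq1+1/\gamma$ and $f\in L^2(\R^d,\R)$,
\begin{equation}\label{eq:exact}
W_n(f)\leq\|f\|^2-\|f\star\chi_{ra^n}\|^2=\int|\hat f|^2\left(1-|\hat\chi_{ra^n}|^2\right).
\end{equation}
\end{enumerate}
\end{thm}

Since $1-|\hat\chi_\rho(\omega)|^2\leq\min(1,2|\omega|^2/\rho^2)$, the first part implies that, for every $\alpha>0$,
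\[
W_n(f)\leq C'a^{-n\min(2\alpha,1)}\|f\|_{H^\alpha}^2 .
\]

Condition~\eqref{eq:lp} says that the wavelet transform is contractive and misses no frequency. It follows from the hypotheses of \citep[Theorem 3.1]{wald16}, so that theorem is contained in the case $d=1$, $\gamma=1$ of the second part. The hypothesis with $\gamma=1$ is automatic when $\int|x||\psi^\ell(x)|dx<\infty$.

Two propositions, proven in paragraph~\ref{ss:sharp}, show how far the theorem can be improved. The first one says that the band cannot grow faster than exponentially. It is a quantitative counterpart of the slow decay found in \citep{fg}.

\begin{prop}\label{prop:growth}
Let $J\in\Z$. Assume that the family is Parseval and that, for some $\gamma>0$, $|\hat\psi^\ell(\omega)|\leq C\min(|\omega|,|\omega|^{-1})^\gamma$. There exists $b>1$ such that, for every $n\geq1$, some real $f\neq0$ with spectrum in $\{|\omega|\leq b^n\}$ satisfies $W_n(f)\geq\frac12\|f\|^2$.
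\end{prop}

The second one says that the threshold $1+1/\gamma$ is correct to within one layer.

\begin{prop}\label{prop:cauchy}
Let $d=1$, $J\in\Z$ and $\hat\psi(\omega)=c\,\omega^\gamma e^{-\omega}\mathbf 1_{\omega>0}$, where $\gamma\in(0,1)$ and $c>0$ is small enough for~\eqref{eq:lp} to hold. If $1\leq n<1/\gamma$, then, for any $r$ and $a$, inequality~\eqref{eq:exact} fails for some $f$.
\end{prop}

These Cauchy wavelets are analytic and belong to $L^1\cap L^2$. Taking $\gamma<1/2$ and $n=2$, we see that the theorem of \citep{wald16} becomes false if its condition at zero is simply deleted.

We do not determine the best value of $a$. The one we obtain is very close to $1$, and is smaller than the explicit values of \citep{wgb,fg} for the wavelets treated there.

\section{Principle of the proof}\label{s:principle}

To a function $g$, we associate the measure $d\mu_g=|\hat g|^2d\omega$ and the autocorrelation
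\[
R_g(x)=\langle g(\cdot+x),g\rangle=\int e^{2\pi i\omega\cdot x}d\mu_g(\omega).
\]
In view of Section~\ref{s:stat}, we never use the fact that $\mu_g$ has a density. If $g$ is real and $F$ is even, then $\int F\,d\mu_{g\star\psi_\lambda}=\int Fm_\lambda\,d\mu_g$.

Following \citep{wgb}, we measure low frequencies with a compactly supported positive definite kernel. We choose
\[
K(\omega)=\prod_{i=1}^d(1-|\omega_i|)_+,\qquad E_g(t)=\int K(t\omega)\,d\mu_g(\omega)\quad(t>0).
\]
Thus $E_g(t)$ is roughly the energy of $g$ below the frequency $1/t$. It is continuous and nonincreasing in $t$, and goes from $\|g\|^2$ to $\mu_g(\{0\})$.

\begin{lem}\label{lem:modulus}
Let $h$ be complex-valued and let $g$ be nonnegative.
\begin{enumerate}
\item If $F$ is the Fourier transform of an even, nonnegative, integrable function, then $\int F\,d\mu_{|h|}\geq\int F(\omega-\delta)\,d\mu_h(\omega)$ for all $\delta\in\R^d$. In particular, $E_{|h|}\geq E_h$.
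\item For all $t>0$ and all integers $N\geq1$, $E_g(Nt)\geq N^{-d}E_g(t)$.
\item For all $s,\rho>0$, $E_{|h|}(s)\geq(1-ds\rho)\|h\star\chi_\rho\|^2$.
\end{enumerate}
\end{lem}

The first item is a form of the demodulation lemma of \citep{mallat}. The third one is obtained by averaging over $\delta$, an idea taken from \citep{wald16}.

The next lemma is all that the first part of the theorem needs from the wavelet structure. We set $D=10^4$ and $B=2dD$.

\begin{lem}\label{lem:sep}
Let $J\in\Z\cup\{+\infty\}$. There exist $c\in(0,1)$ and $L\geq1$ such that, for every $\nu>0$, some set $\Gamma\subset\Lambda_J$ satisfies
\[
\sum_{\lambda\in\Lambda_J\setminus\Gamma}m_\lambda(\omega)\leq1-c\quad\text{if }\frac\nu B\leq|\omega|\leq B\nu,
\qquad
\sum_{\lambda\in\Gamma}m_\lambda(\omega)\leq\frac c4\quad\text{if }|\omega|\leq\frac\nu L.
\]
If $J$ is finite, then in addition $\sigma_J\leq1-c$ on some cube $[-1/t_0,1/t_0]^d$.
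\end{lem}

Inequality~\eqref{eq:main} therefore holds for any contractive bank of integrable zero-mean filters with these properties, whether or not it comes from wavelets.

For $\eta\geq0$, we introduce the potential
\[
V(g,\eta)=\int_0^\infty\sqrt{\eta\,(\eta-E_g(t))_+}\;\frac{dt}{t^{5/4}}.
\]
It measures how high in frequency the lowest $\eta$ units of energy of $g$ are. As $E_g$ is nonnegative and nonincreasing,
\begin{equation}\label{eq:Vbounds}
V(g,E_g(s))\leq4s^{-1/4}E_g(s),\qquad(\eta-E_g(t))_+\leq\tfrac14t^{1/4}V(g,\eta).
\end{equation}
The heart of the proof is that each layer contracts this potential.

\begin{lem}\label{lem:contraction}
Let $J\in\Z\cup\{+\infty\}$. There exists $\theta<1$, depending only on $d,c,L$, such that, for all $g\geq0$ and $s>0$,
\[
\sum_{\lambda\in\Lambda_J}V\big(|g\star\psi_\lambda|,E_{g\star\psi_\lambda}(s)\big)\leq\theta\,V(g,E_g(s)).
\]
\end{lem}

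\paragraph{Iteration.}
Fix $g\geq0$ and $s>0$, and write $g_p=U[p]g$. We follow the low-frequency energy of $g$ along the paths by means of numbers $\eta_p\in[0,E_{g_p}(s)]$, starting from $\eta_\emptyset=E_g(s)$. If $\eta_p>\mu_{g_p}(\{0\})$, we choose $s_p\geq s$ such that $E_{g_p}(s_p)=\eta_p$, and set
\[
\eta_{p,\lambda}=E_{g_p\star\psi_\lambda}(s_p)=\int m_\lambda(\omega)K(s_p\omega)\,d\mu_{g_p}(\omega).
\]
By Lemma~\ref{lem:modulus}, this is at most $E_{g_{p,\lambda}}(s)$. If $\eta_p\leq\mu_{g_p}(\{0\})$, we set $\eta_{p,\lambda}=0$.

In both cases, because $K\leq1$ and $\sigma_J(0)=0$, we have $\eta_p-\sum_\lambda\eta_{p,\lambda}\leq A_1(g_p)$. With $M_n=\sum_{|p|=n}\eta_p$, this gives
\begin{equation}\label{eq:marks1}
A_n(g)\geq M_0-M_n.
\end{equation}
Lemma~\ref{lem:contraction} gives $\sum_{|p|=n}V(g_p,\eta_p)\leq\theta^nV(g,\eta_\emptyset)$. Hence, by~\eqref{eq:Vbounds}, for every $t>0$,
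\begin{equation}\label{eq:marks2}
\sum_{|p|=n}(\eta_p-E_{g_p}(t))_+\leq\theta^n(t/s)^{1/4}M_0.
\end{equation}
So far, $J$ may be infinite.

\paragraph{First part of the theorem.}
Let $J$ be finite. When $s_p$ is defined, the last assertion of Lemma~\ref{lem:sep} yields
\[
\sum_\lambda\eta_{p,\lambda}\leq\eta_p-c\,E_{g_p}(\max(s_p,t_0))\leq(1-c)\eta_p+(\eta_p-E_{g_p}(t_0))_+.
\]
The inequality between the outer terms is trivial in the other case. Thus, by~\eqref{eq:marks2},
\[
M_{n+1}\leq(1-c)M_n+\theta^n(t_0/s)^{1/4}M_0.
\]
Fix $\vartheta$ with $\max(\theta,1-c)<\vartheta<1$. For $s\leq1$, we get $M_n\leq C_0\vartheta^ns^{-1/4}M_0$, with $C_0$ independent of $g,s,n$. By~\eqref{eq:marks1},
\begin{equation}\label{eq:nonneg}
A_n(g)\geq(1-C_0\vartheta^ns^{-1/4})E_g(s).
\end{equation}

Now let $f$ be real and $n\geq1$. We take $a=\vartheta^{-2/3}$, $\rho=a^n$, $s=a^{-2n}$ and $C=C_0/\vartheta+d$, so that $C_0\vartheta^{n-1}s^{-1/4}+ds\rho=Ca^{-n}$. If $Ca^{-n}\geq1$, there is nothing to prove. Otherwise, we apply~\eqref{eq:nonneg} at depth $n-1$ to each $|f\star\psi_\lambda|$, and then the third item of Lemma~\ref{lem:modulus}:
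\begin{align*}
A_n(f)&\geq A_1(f)+(1-Ca^{-n})\sum_\lambda\|f\star\psi_\lambda\star\chi_\rho\|^2\\
&\geq(1-Ca^{-n})\int\left(1-\sigma_J+\sigma_J|\hat\chi_\rho|^2\right)d\mu_f
\;\geq\;(1-Ca^{-n})\|f\star\chi_\rho\|^2.
\end{align*}
This is~\eqref{eq:main}.

\paragraph{Second part of the theorem.}
It suffices to have the exact inequality at one depth, which is the purpose of the last lemma.

\begin{lem}\label{lem:init}
Under the hypothesis of the second part, let $n_0=1+\lceil1/\gamma\rceil$. There exists $C_*$ such that $A_{n_0}(f)\geq\int e^{-C_*|\omega|^2}d\mu_f$ for all real $f$.
\end{lem}

Let $n=n_0+k$ with $k\geq0$, and $\varepsilon=\min(1,Ca^{-k})$. The first part gives $A_k(g)\geq(1-\varepsilon)\|g\star\chi_{a^k}\|^2$; for $k=0$, this holds because $C\geq1$. Applying the first item of Lemma~\ref{lem:modulus} at each layer, with $F=|\hat\chi_{a^k}|^2$, we also have
\[
\|f\star\chi_{a^k}\|^2\leq A_{n_0}(f)+\sum_{|p|=n_0}\|U[p]f\star\chi_{a^k}\|^2.
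\]
By~\eqref{eq:semigroup}, Lemma~\ref{lem:init} and the convexity of the exponential,
\[
A_n(f)\geq\varepsilon A_{n_0}(f)+(1-\varepsilon)\|f\star\chi_{a^k}\|^2\geq\int\exp\left(-(\varepsilon C_*+2a^{-2k})|\omega|^2\right)d\mu_f.
\]
As $\varepsilon C_*+2a^{-2k}=O(a^{-n})$, this proves~\eqref{eq:exact}, with $\sqrt a$ in place of $a$.\qed

\section{Extension to stationary processes}\label{s:stat}

Let $X$ be a real, measurable, stationary process on $\R^d$, with $\|X\|^2:=\E|X(0)|^2<\infty$. We set $R_X(x)=\E\,X(x)\overline{X(0)}$ and let $\mu_X$ be the corresponding spectral measure, which may have an atom at zero.

The proofs of the four lemmas and of Theorem~\ref{thm:main} use only the following facts: $\mu_{g\star h}=|\hat h|^2\mu_g$, the measure $\mu_g$ is even for real $g$, and $|R_g|\leq R_{|g|}$. They remain true for processes, so we obtain the following.

\begin{thm}\label{thm:stat}
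Theorem~\ref{thm:main} holds for stationary processes, with $|\hat f|^2d\omega$ replaced by $\mu_X$.
\end{thm}

For processes, the case $J=+\infty$ is of particular interest, since the numbers $\E\,U[p]X$, $p\in\cP_\infty$, are the expected scattering coefficients. For a Parseval family, only the frequency zero is then absorbed, and it is not enough to know that the energy moves towards it. \citet[Section 4]{mallat} conjectured that the scattering transform of a Gaussian process with integrable covariance is mean-square consistent, which amounts to saying that all the energy is absorbed. The question is also recorded as open in \citep{bmbm}. It is distinct from the conjecture on path continuity disproved in \citep{gt}.

Let $Z=(Z_i)_{i\in\Z^d}$ be independent and identically distributed, and let $(\tau_iZ)_k=Z_{k+i}$. We say that $X$ is \emph{generated by $Z$} if, for some measurable $\Phi$,
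\[
X(x+i)=\Phi(x,\tau_iZ)\qquad(x\in[0,1)^d,\ i\in\Z^d).
\]
A Gaussian process with integrable covariance, or more generally with a spectral density, has the law of a constant plus a filtered white noise. It is therefore of this form, with $Z_i$ the restriction of the noise to a unit cube. So are Poisson shot noises, and nonlinear translation-equivariant transforms of these processes.

\begin{thm}\label{thm:mallat}
Assume~\eqref{eq:lp}, and let $X$ be a real stationary process of finite variance, generated by independent variables. Then
\[
\sum_{p\in\cP_\infty,\,|p|=n}\E|U[p]X|^2\longrightarrow0\qquad\text{when }n\to\infty.
\]
If the family is Parseval, then
\[
\sum_{p\in\cP_\infty}(\E\,U[p]X)^2=\E|X|^2
\qquad\text{and}\qquad
\lim_{J\to\infty}\sum_{p\in\cP_J}\E\big|S_J[p]X-\E\,U[p]X\big|^2=0.
\]
\end{thm}

Our proof gives no rate here, and does not cover all ergodic processes.

For $N\geq1$, let $\cH_N$ be the space of measurable processes such that $G(x+i,Z)=G(x,\tau_iZ)$ for all $i\in N\Z^d$, and $\|G\|<\infty$, where
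\[
\langle G\rangle=N^{-d}\int_{[0,N)^d}\E\,G(x)\,dx,\qquad\|G\|^2=\langle|G|^2\rangle.
\]
This space contains $\cH_1$ isometrically, and is stable under the modulus and under convolution by $L^1$ functions. An independent translation, uniform in $[0,N)^d$, makes its elements stationary, so the results of Section~\ref{s:principle} apply to them. We take $J=+\infty$ and write $W_\infty=\lim_nW_n$.

\begin{lem}\label{lem:56}
For every real $X\in\cH_1$, $W_\infty(X)\leq\frac56\|X\|^2$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:mallat}]
Each $U[p]X$ belongs to $\cH_1$. By dominated convergence and Lemma~\ref{lem:56},
\[
W_\infty(X)=\sum_{|p|=n}W_\infty(U[p]X)\leq\tfrac56W_n(X).
\]
Letting $n\to\infty$ gives $W_\infty(X)=0$.

In the Parseval case, $A_1(U[p]X)=\mu_{U[p]X}(\{0\})$, which equals $(\E\,U[p]X)^2$ because the shift on $Z$ is ergodic. Summing over $p$ gives the energy identity. Finally, for finite $J$, we have $\E\,S_J[p]X=\E\,U[p]X$ and, by~\eqref{eq:semigroup}, $\sum_{p\in\cP_J}\E|S_J[p]X|^2\leq\E|X|^2$. The sum of the variances is thus at most $\E|X|^2-\sum_{p\in\cP_J}(\E\,U[p]X)^2$, which goes to zero.
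\end{proof}

\section{Proof of Lemmas}\label{s:lemmas}

\subsection{Proof of Lemma~\ref{lem:modulus}}

If $F=\hat k$, with $k$ even and nonnegative, then
\[
\int F(\omega-\delta)\,d\mu_h(\omega)=\int k(x)e^{-2\pi i\delta\cdot x}R_h(x)\,dx\leq\int kR_{|h|}=\int F\,d\mu_{|h|}.
\]
This applies to $K(t\,\cdot)$, which is the Fourier transform of the Fejér kernel
\[
k_t(x)=\prod_{i=1}^d\frac{t\sin^2(\pi x_i/t)}{\pi^2x_i^2}.
\]
The inequality $|\sin Ny|\leq N|\sin y|$ gives $k_t\leq N^dk_{Nt}$. Since $E_g(t)=\int k_tR_g$ and $R_g\geq0$, the second item follows.

For the third one, we average the first item over $\delta$, with the probability density $\varrho$ proportional to $|\hat\chi_\rho|^2$. This gives $E_{|h|}(s)\geq\int(K(s\,\cdot)\star\varrho)\,d\mu_h$. As $K$ and $\varrho$ are even,
\[
(K(s\,\cdot)\star\varrho)(\omega)=|\hat\chi_\rho(\omega)|^2\int K(s\xi)\varrho(\xi)\cosh\Big(\frac{4\omega\cdot\xi}{\rho^2}\Big)d\xi.
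\]
The last integral is at least $1-ds\rho$, because $\cosh\geq1$, $K(s\xi)\geq1-s\sum_i|\xi_i|$ and $\int|\xi_i|\varrho\leq\rho$.\qed

\subsection{Proof of Lemma~\ref{lem:sep}}

The functions $m_\lambda$ are continuous. By~\eqref{eq:lp} and compactness, there exist $j_0$ and $c\in(0,1)$ such that $\Sigma=\sum_{|j|\leq j_0}\sum_\ell m_{j,\ell}$ is at least $c$ on $\{1/B\leq|\omega|\leq2B\}$. As $\Sigma(0)=0$, there exists $L\geq1$ such that $\Sigma\leq c/4$ on $\{|\omega|\leq2/L\}$.

For $2^i\leq\nu<2^{i+1}$, let $\Gamma'=\{(j,\ell):|j+i|\leq j_0\}$ and $\Gamma=\Gamma'\cap\Lambda_J$. Since $\sum_{\lambda\in\Gamma'}m_\lambda(\omega)=\Sigma(2^{-i}\omega)$ and $\sigma_\infty\leq1$, both inequalities hold. If $J$ is finite, $\Gamma$ is empty for all small $\nu$. Taking $\nu=|\omega|$ gives the last assertion.\qed

\subsection{Proof of Lemma~\ref{lem:contraction}}

We may assume that $E_g(s)=1$, the case $E_g(s)=0$ being trivial. We write $\mu=\mu_g$, $E=E_g$, $V=V(g,1)$ and $\eta_\lambda=E_{g\star\psi_\lambda}(s)$. Let
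\[
w_t(\omega)=(K(s\omega)-K(t\omega))_+,\qquad u(t)=\int w_t\,d\mu,\qquad u_\lambda(t)=\int m_\lambda w_t\,d\mu.
\]
Because $K(t\omega)$ is nonincreasing in $t$, we have $u=(1-E)_+$ and $u_\lambda=(\eta_\lambda-E_{g\star\psi_\lambda})_+$. The function $u$ is nondecreasing and vanishes on $(0,s]$. Moreover, $\sum_\lambda\eta_\lambda\leq1$ and $\sum_\lambda u_\lambda\leq u$.

Define the Cauchy-Schwarz deficit $\Delta(t)\in[0,1]$ by
\[
\sum_\lambda\sqrt{\eta_\lambda u_\lambda(t)}=(1-\Delta(t))\sqrt{u(t)},
\]
with $\Delta(t)=0$ if $u(t)=0$. Since $E_{|g\star\psi_\lambda|}\geq E_{g\star\psi_\lambda}$,
\begin{equation}\label{eq:deficit}
\sum_\lambda V(|g\star\psi_\lambda|,\eta_\lambda)\leq V-\int_0^\infty\Delta(t)\sqrt{u(t)}\,\frac{dt}{t^{5/4}}.
\end{equation}
We must bound the last integral from below by a fixed fraction of $V$.

\paragraph{Step 1: good scales.}
We say that $t$ is \emph{good} if
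\[
u(t)>4u(t/D)+\frac8Du(Dt).
\]
Otherwise, $\sqrt{u(t)}\leq2\sqrt{u(t/D)}+\sqrt{8/D}\sqrt{u(Dt)}$. By a change of variables, the scales that are not good contribute at most $(2+\sqrt8)D^{-1/4}V\leq V/2$ to $V=\int\sqrt{u(t)}\,t^{-5/4}dt$. As $V$ is finite,
\begin{equation}\label{eq:good}
\int_{t\text{ good}}\sqrt{u(t)}\,\frac{dt}{t^{5/4}}\geq\frac V2.
\end{equation}

Let $t$ be good; in particular, $t>s$. We claim that at least half of the mass of $w_t\mu$ lies in the annulus $\{1/(Bt)\leq|\omega|\leq B/t\}$. Write $|\omega|_1=\sum_i|\omega_i|$.
\begin{itemize}
\item If $|\omega|\leq1/(Bt)$, then $Dt|\omega|_1\leq1/2$. For $\tau\in(0,Dt]$, the derivative $-\partial_\tau K(\tau\omega)$ thus lies between $|\omega|_1/2$ and $|\omega|_1$. Hence
\[
w_t(\omega)\leq(t-s)|\omega|_1\leq\frac{Dt-s}D|\omega|_1\leq\frac2Dw_{Dt}(\omega).
\]
\item If $|\omega|\geq B/t$, then $K(t\omega)=K(t\omega/D)=0$, so $w_t(\omega)=w_{t/D}(\omega)$.
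\end{itemize}
The mass outside the annulus is therefore at most $\frac2Du(Dt)+u(t/D)<u(t)/4$, which proves the claim.

We also have $u(t/D)\leq1/4$, so $E(t/D)\geq3/4$. Let $N=\lceil dL\rceil$. The second item of Lemma~\ref{lem:modulus} gives
\begin{equation}\label{eq:lowmass}
\tfrac34(ND)^{-d}\leq E(Nt)\leq1.
\end{equation}
This is the only place where we use the positivity of $g$.

\paragraph{Step 2: meaning of a small deficit.}
We use Le Cam's comparison between Hellinger and total variation distances. Suppose that $u(t)>0$, and let $y=\sum_\lambda\min(\eta_\lambda,u_\lambda(t)/u(t))$. The sum of the corresponding maxima is at most $2-y$. By Cauchy-Schwarz, $(1-\Delta(t))^2\leq y(2-y)$, whence $(1-y)^2\leq2\Delta(t)$. Thus, for every $\Gamma\subset\Lambda_J$,
\begin{equation}\label{eq:lecam}
\sum_{\lambda\in\Gamma}\eta_\lambda+\sum_{\lambda\notin\Gamma}\frac{u_\lambda(t)}{u(t)}\geq y\geq1-\sqrt{2\Delta(t)}.
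\end{equation}

\paragraph{Step 3: the deficit cannot be small at both $t$ and $Nt$.}
Let $t$ be good. Let $\Gamma$ be given by Lemma~\ref{lem:sep} for $\nu=1/t$, and set $P=\sum_{\lambda\in\Gamma}\eta_\lambda$. By Step 1, $\sum_{\lambda\notin\Gamma}u_\lambda(t)\leq(1-c/2)u(t)$. So~\eqref{eq:lecam} gives
\begin{equation}\label{eq:Plarge}
P\geq c/2-\sqrt{2\Delta(t)}.
\end{equation}
At the scale $Nt$, inequality~\eqref{eq:lecam} gives $\sum_{\lambda\in\Gamma}u_\lambda(Nt)\leq u(Nt)\big(P+\sqrt{2\Delta(Nt)}\big)$. The function $K(Nt\,\cdot)$ is supported in $\{|\omega|\leq\nu/L\}$, where $\sum_{\lambda\in\Gamma}m_\lambda\leq c/4$. Therefore
\begin{align*}
P&=\sum_{\lambda\in\Gamma}\int m_\lambda(\omega)K(Nt\omega)\,d\mu(\omega)+\sum_{\lambda\in\Gamma}u_\lambda(Nt)\\
&\leq\frac c4E(Nt)+(1-E(Nt))P+\sqrt{2\Delta(Nt)}.
\end{align*}
In other words, $(P-c/4)E(Nt)\leq\sqrt{2\Delta(Nt)}$. With~\eqref{eq:Plarge} and $E(Nt)\leq1$, we get
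\[
\frac c4E(Nt)\leq\sqrt{2\Delta(t)}+\sqrt{2\Delta(Nt)}\leq2\sqrt{\Delta(t)+\Delta(Nt)}.
\]
By~\eqref{eq:lowmass}, $\Delta(t)+\Delta(Nt)\geq\kappa:=(c/16)^2(ND)^{-2d}$.

\paragraph{Step 4: conclusion.}
Using a change of variables, then $u(Nt)\geq u(t)$, and finally~\eqref{eq:good},
\[
(1+N^{1/4})\int_0^\infty\Delta\sqrt u\,\frac{dt}{t^{5/4}}\geq\int_{t\text{ good}}\big(\Delta(t)+\Delta(Nt)\big)\sqrt{u(t)}\,\frac{dt}{t^{5/4}}\geq\frac\kappa2V.
\]
By~\eqref{eq:deficit}, the lemma holds with $\theta=1-\kappa/(2+2N^{1/4})$.\qed

\subsection{Proof of Lemma~\ref{lem:init}}

Decreasing $\gamma$ if necessary, we may assume that $\gamma=1/i_0$, where $i_0=n_0-1$. Summing a geometric series gives $\sigma_J(\omega)\leq C|\omega|^{2\gamma}$ for all $\omega$. We need the following fact: for $\beta\in(0,1]$ and $y\geq0$,
\begin{equation}\label{eq:elem}
\min(y,1-\beta e^{-y})\leq1-e^{-(2+2\log(1/\beta))y}.
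\end{equation}
It follows from $1-y\geq e^{-2y}$ if $y\leq1/2$, and from $\beta\geq\beta^{2y}$ otherwise.

We show by induction that, for $1\leq i\leq i_0$, there exists $C_i$ such that, for all real $f$,
\begin{equation}\label{eq:ind}
W_{i+1}(f)\leq\int\left(1-e^{-C_i|\omega|^{2i\gamma}}\right)d\mu_f.
\end{equation}
The case $i=i_0$ is the lemma.

By Lemma~\ref{lem:sep}, $A_1(g)\geq cE_g(t_0)$. We average the first item of Lemma~\ref{lem:modulus} over $\delta$, with a density proportional to $e^{-|\delta|^{2\gamma}}$. Since $|\omega-\xi|^{2\gamma}\leq2|\omega|^{2\gamma}+2|\xi|^{2\gamma}$, we obtain $A_1(|h|)\geq\beta\int e^{-2|\omega|^{2\gamma}}d\mu_h$, for some $\beta\in(0,1]$. Hence
\[
W_2(f)\leq\int\sigma_J(\omega)\left(1-\beta e^{-2|\omega|^{2\gamma}}\right)d\mu_f.
\]
Applying~\eqref{eq:elem}, with $y$ a large multiple of $|\omega|^{2\gamma}$, gives~\eqref{eq:ind} for $i=1$.

Assume~\eqref{eq:ind} for some $i<i_0$. As $2i\gamma\leq2$, the function $e^{-C_i|\omega|^{2i\gamma}}$ is the Fourier transform of a symmetric stable density, so Lemma~\ref{lem:modulus} applies to it:
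\[
W_{i+2}(f)=\sum_\lambda W_{i+1}(|f\star\psi_\lambda|)\leq\int\sigma_J(\omega)\left(1-e^{-C_i|\omega|^{2i\gamma}}\right)d\mu_f.
\]
With $z=|\omega|^{2(i+1)\gamma}$, the integrand is at most $CC_iz$, and at most $1-e^{-C_i}e^{-C_iz}$. We conclude by~\eqref{eq:elem}.\qed

\subsection{Proof of Lemma~\ref{lem:56}}

We reduce to a process made of independent blocks. If it loses little energy, the inequality of \citet{es} is nearly an equality at every depth. The deep layers are then close to sums of many small independent terms. But the modulus of such a sum has a large mean, and this mean is absorbed.

\paragraph{Step 1: independent blocks.}
Let $\varepsilon>0$. We approximate the $L^2([0,1)^d)$-valued variable $\Phi(\cdot,Z)$, in mean square, by a finitely valued function of $(Z_k)_{|k|\leq R}$, for some $R$. This defines a process in $\cH_1$ close to $X$. We set it to zero on the unit cubes that are within distance $R+1$ of the boundary of a block $Ni+[0,N)^d$. For $N$ large, we obtain a real $Y\in\cH_N$ with $\|X-Y\|\leq\varepsilon$, of the form
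\[
Y(x)=\sum_{i\in\Z^d}y(x-Ni,\zeta_i).
\]
Here the $\zeta_i$ are independent and identically distributed, they take finitely many values, and each $y(\cdot,z)\in L^2(\R^d)$ is supported in $[0,N)^d$.

The map $X\mapsto(U[p]X)_{|p|=n}$ is nonexpansive, so $W_\infty^{1/2}$ is $1$-Lipschitz on the real elements of $\cH_N$. It therefore suffices to prove the lemma for $Y$.

Let $\pi_*>0$ be the smallest probability of a value of $\zeta_0$. We fix a cube $Q=[-\beta,\beta]^d$ such that $0<2\beta N<1$ and $|Q|N^d\leq\pi_*$.

\paragraph{Step 2: the energy enters $Q$.}
For $g\geq0$ and $s>0$, we use~\eqref{eq:marks1} and~\eqref{eq:marks2} with $J=+\infty$ and $t=1/\beta$:
\begin{align*}
\sum_{|p|=n}\mu_{g_p}(Q^c)&\leq\sum_{|p|=n}\big(\|g_p\|^2-E_{g_p}(t)\big)
\leq W_n(g)-M_n+\sum_{|p|=n}(\eta_p-E_{g_p}(t))_+\\
&\leq\|g\|^2-E_g(s)+\theta^n(t/s)^{1/4}\|g\|^2.
\end{align*}
Letting $n\to\infty$, then $s\to0$, shows that the left side goes to zero. By dominated convergence over the first layer, the same is true with $Y$ in place of $g$.

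For a path $p=(p',\lambda)$, let $G_p=U[p']Y\star\psi_\lambda$, so that $|G_p|=U[p]Y$. By~\eqref{eq:lp},
\begin{equation}\label{eq:hn}
h_n:=\sum_{|p|=n}\mu_{G_p}(Q^c)\longrightarrow0.
\end{equation}

\paragraph{Step 3: influence of one block.}
Let $G=G_p$. The Hoeffding decomposition writes $G(x)$ as an orthogonal sum of terms $G_T(x)$, indexed by the finite sets $T\subset\Z^d$. The term $G_T(x)$ depends only on $(\zeta_i)_{i\in T}$, and is centred in each of these variables. We group the terms as $G=G^0+G^1+G^2$, according to whether $|T|=0$, $|T|=1$ or $|T|\geq2$. The three parts belong to $\cH_N$, and their spectral measures add up to $\mu_G$.

A tilde will indicate that $\zeta_0$ has been replaced by an independent copy. We have $\frac12\E|G(x)-\tilde G(x)|^2=\sum_{T\ni0}\E|G_T(x)|^2$ and $\E|G_T(x-Ni)|^2=\E|G_{T+i}(x)|^2$. Integrating block by block,
\[
\frac1{2N^d}\E\|G-\tilde G\|^2_{L^2(\R^d)}=N^{-d}\int_{[0,N)^d}\sum_T|T|\,\E|G_T(x)|^2dx\geq\|G^1\|^2+2\|G^2\|^2.
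\]
For each realization, $Y-\tilde Y$ belongs to $L^2(\R^d)$. By~\eqref{eq:lp} and the nonexpansiveness of the modulus, applied at each layer,
\[
\sum_{|p|=n}\|G_p-\tilde G_p\|^2_{L^2(\R^d)}\leq\|Y-\tilde Y\|^2_{L^2(\R^d)}.
\]
The expectation of the right side is at most $2N^d\|Y\|^2$. Setting $e_k=\sum_{|p|=n}\|G_p^k\|^2$, we have shown that
\begin{equation}\label{eq:es}
W_n(Y)=e_0+e_1+e_2,\qquad e_1+2e_2\leq\|Y\|^2.
\end{equation}
The function $G^0$ is deterministic, $N\Z^d$-periodic and of mean zero, so its spectrum avoids $Q$. Thus $e_0\leq h_n$.

\paragraph{Step 4: the first-order part has a large modulus on average.}
We can write $G^1(x)=\sum_iv(x-Ni,\zeta_i)$, with $v(x,z)=\E(G(x)\mid\zeta_0=z)-\E\,G(x)$. The terms are independent and centred, so $d\mu_{G^1}=N^{-d}\,\E|\hat v(\omega,\zeta_0)|^2d\omega$. Let $v_Q$ be obtained from $v$ by restricting its spectrum to $Q$, and let
\[
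H(x)=\sum_iv_Q(x-Ni,\zeta_i).
\]
Then $\|G^0+G^1-H\|^2=\mu_{G^0}(Q^c)+\mu_{G^1}(Q^c)\leq\mu_G(Q^c)$.

The function $x\mapsto\E|H(x)|^2$ is the periodization of $\E|v_Q(\cdot,\zeta_0)|^2$. The spectrum of the latter lies in $2Q$, which meets $N^{-1}\Z^d$ only at zero. Hence $\E|H(x)|^2=\|H\|^2$ for almost every $x$. Moreover, each term of $H(x)$ is bounded:
\[
|v_Q(x,z)|^2\leq|Q|\,\|v_Q(\cdot,z)\|^2_{L^2(\R^d)}\leq|Q|\,\pi_*^{-1}N^d\|H\|^2\leq\|H\|^2.
\]
Expanding the fourth moment of a sum of independent centred variables gives $\E|H(x)|^4\leq3\|H\|^4+\|H\|^4$. By Hölder's inequality, $\E|H(x)|\geq\|H\|/2$. Consequently, $\langle|G|\rangle\geq\frac12\|H\|-\|G-H\|$, which implies
\[
\|G^1\|\leq2\|G^2\|+2\langle|G|\rangle+3\mu_G(Q^c)^{1/2}.
\]

\paragraph{Step 5: conclusion.}
We have $\langle|G_p|\rangle^2\leq\mu_{U[p]Y}(\{0\})\leq A_1(U[p]Y)$. Minkowski's inequality over the paths of length $n$ gives
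\[
\sqrt{e_1}\leq2\sqrt{e_2}+2\sqrt{W_n(Y)-W_{n+1}(Y)}+3\sqrt{h_n}.
\]
The sequence $W_n(Y)$ converges and~\eqref{eq:hn} holds, so $e_1\leq4e_2+o(1)$. By~\eqref{eq:es},
\[
W_n(Y)=e_0+\tfrac56(e_1+2e_2)+\tfrac16(e_1-4e_2)\leq\tfrac56\|Y\|^2+o(1).
\]
Letting $n\to\infty$ proves the lemma.\qed

\subsection{Sharpness}\label{ss:sharp}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Here $1-\sigma_J(\omega)\leq C(1+|\omega|)^{-2\gamma}$. Fix $q\in(1,2)$ so close to $2$ that $1-\sigma_J\in L^{q/(2-q)}$. The inequalities of Hölder and Hausdorff-Young give $A_1(g)\leq C\|g\|_q^2$.

Let $\hat\varphi$ be smooth, real and supported in $\{1/2\leq|\omega|\leq2\}$. Set $\hat\varphi_i=\hat\varphi(2^{-i}\cdot)$, and choose $\varphi$ so that $\sum_i\hat\varphi_i^2=1$ outside zero. Minkowski's inequality and the Littlewood-Paley theorem \citep[Theorem 6.1.2]{graf} give
\[
\sum_i\|g\star\varphi_i\|_q^2\leq\Big\|\Big(\sum_i|g\star\varphi_i|^2\Big)^{1/2}\Big\|_q^2\leq C\|g\|_q^2.
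\]
The convolution by $\varphi_i\star\psi_{j,\ell}$ has norm $O(1)$ on $L^1$ and $O(2^{-\gamma|i+j|})$ on $L^2$. By interpolation, its norm on $L^q$ is $O(2^{-\gamma'|i+j|})$, for some $\gamma'>0$. Thus $\|g\star\psi_{j,\ell}\|_q\leq C\sum_i2^{-\gamma'|i+j|}\|g\star\varphi_i\|_q$, and Young's inequality yields $\sum_\lambda\|g\star\psi_\lambda\|_q^2\leq C\|g\|_q^2$.

Iterating, and using~\eqref{eq:semigroup}, we find $C_1$ such that $A_n(f)\leq C_1^n\|f\|_q^2$. Let $f_0\neq0$ be a real Schwartz function with spectrum in the unit ball, and let $f=f_0(b^n\cdot)$. Then $\|f\|_q^2/\|f\|^2=Cb^{-nd(2/q-1)}$, so $A_n(f)\leq\frac12\|f\|^2$ for all $n\geq1$ if $b$ is large enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cauchy}]
By dilation, we may take $J=0$. Fix a real $f\neq0$ in $H^1(\R)$, and let $f_\varepsilon=\varepsilon^{1/2}f(\varepsilon\,\cdot)$. The right side of~\eqref{eq:exact} for $f_\varepsilon$ is $O(\varepsilon^2)$ when $\varepsilon\to0$.

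For $\varepsilon\geq0$, let $T_\varepsilon g$ be the modulus of the inverse Fourier transform of $\omega^\gamma e^{-\varepsilon\omega}\mathbf 1_{\omega>0}\,\hat g(\omega)$. The path that uses the scale $j=0$ at each of its $n$ steps gives
\[
W_n(f_\varepsilon)\geq(c\varepsilon^\gamma)^{2n}\|T_\varepsilon^nf\|^2.
\]
The modulus is bounded on $H^\alpha$ for $0\leq\alpha\leq1$. So, for $i\leq n$, the functions $T^i_\varepsilon f$ are bounded in $H^{1-i\gamma}$, uniformly in $\varepsilon$. If $i<n$ and $T_\varepsilon^if\to T_0^if$ in $L^2$, then the convergence also holds in $H^\gamma$, because $\gamma<1-i\gamma$. It follows that $T_\varepsilon^{i+1}f\to T_0^{i+1}f$ in $L^2$.

By induction, $\|T^n_\varepsilon f\|\to\|T_0^nf\|$. This limit is positive, since $T_0g\neq0$ for every real $g\neq0$. As $2n\gamma<2$, inequality~\eqref{eq:exact} fails for $f_\varepsilon$ when $\varepsilon$ is small.
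\end{proof}

\end{document}
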